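\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{The optimal weak pinching theorem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $M$ be a compact manifold of dimension $n \geq 5$ with positive scalar curvature and $\sum R_{ijkl}^2 < \frac{2}{(n-1)(n-2)} \scal^2$. We show that the normalized Ricci flow converges to a metric of constant curvature. The constant cannot be improved, and the only new examples under the weak inequality are quotients of the round cylinder. This extends Margerin's sharp sphere theorem to every dimension, including dimensions $5$ and $6$. The hypothesis allows negative isotropic curvature.

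We also show that, unlike in dimension $4$, the conclusion survives if the Weyl tensor is given a slightly smaller weight.
\end{abstract}
\maketitle

\section{Introduction}

In 1982, Hamilton \cite{Hamilton1} proved that the Ricci flow makes every compact three-manifold with positive Ricci curvature round. The first results of this kind in higher dimensions are due to Huisken \cite{Huisken}, Margerin \cite{Margerin1}, and Nishikawa \cite{Nishikawa}. To describe them, let $R = U+Z+W$ be the decomposition of the curvature tensor into its scalar part, its trace-free Ricci part, and its Weyl part. These authors showed that the normalized flow converges to a round metric if the scalar curvature is positive and
\[|Z|^2 + |W|^2 < \delta(n) \, |U|^2\]
at each point. Huisken's constants are $\delta(4)=\frac{1}{5}$, $\delta(5)=\frac{1}{10}$, and $\delta(n)=\frac{2}{(n-2)(n+1)}$ for $n \geq 6$. A condition of this type is known as weak pinching.

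The example $S^{n-1} \times S^1$ shows that $\delta(n)$ can be at most $\frac{2}{n-2}$, and the question is whether this value is admissible. Margerin \cite{Margerin3} answered it affirmatively for $n=4$. His theorem is a key ingredient in the conformally invariant sphere theorem of Chang, Gursky, and Yang \cite{CGY}. In the notes \cite{Margerin2}, Margerin obtained the same constant in almost all dimensions; see also the unpublished manuscript \cite{Margerin4}. We have not been able to consult these last two sources. To the best of our knowledge, the dimensions $5$ and $6$ are not covered by them and have remained open.

Later work has concentrated on positivity conditions. B\"ohm and Wilking \cite{BW} proved convergence for two-positive curvature operator, and this was generalized by Brendle and Schoen \cite{BS} and Brendle \cite{Brendle1}. Ricci flow with surgery for positive isotropic curvature was developed by Brendle \cite{Brendle4} for $n \geq 12$, and recently by Brendle and Tsiamis \cite{BT} for all $n \geq 5$. All these results require positive isotropic curvature, so they do not decide the question above.

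In this paper, we settle the question by a single argument that works for all $n \geq 5$. Manifolds are assumed to be connected.

\begin{theorem}
\label{convergence}
Let $(M,g_0)$ be a compact manifold of dimension $n \geq 5$ with positive scalar curvature. Suppose that
\begin{equation}
\label{pinching}
|Z|^2 + |W|^2 < \frac{2}{n-2} \, |U|^2
\end{equation}
at each point. Then the normalized Ricci flow starting from $g_0$ converges to a metric of constant positive curvature. In particular, $M$ is diffeomorphic to a spherical space form.
\end{theorem}

\begin{theorem}
\label{rigidity}
If equality is allowed in (\ref{pinching}), then either the conclusion of Theorem \ref{convergence} holds, or the universal cover of $(M,g_0)$ is isometric to a round cylinder $S^{n-1} \times \mathbb{R}$.
\end{theorem}

The proof leaves some room in the direction of the Weyl tensor. This lets us go beyond Margerin's condition in each dimension $n \geq 5$:

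\begin{theorem}
\label{weighted}
For each $n \geq 5$, there exists $\beta \in (0,1)$ such that Theorem \ref{convergence} remains true with (\ref{pinching}) replaced by $|Z|^2 + \beta \, |W|^2 < \frac{2}{n-2} \, |U|^2$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item Condition (\ref{pinching}) is equivalent to $\sum R_{ijkl}^2 < \frac{2}{(n-1)(n-2)} \scal^2$.
\item Let $I$ be the curvature tensor of the unit sphere, and let $T$ be the Weyl tensor defined in (\ref{T}) below. Then $I+tT$ satisfies (\ref{pinching}) if $6t^2 < \frac{n(n-1)}{n-2}$, and it has some negative isotropic curvatures if $t>1$. For each $n \geq 5$, these two ranges overlap.
\item Theorem \ref{weighted} is false for $n=4$, since $\mathbb{CP}^2$ has $Z=0$ and $|W|=|U|$.
\end{itemize}
\end{remark}

In Section \ref{ode}, we write down the evolution of the trace-free part of the curvature tensor, and estimate the terms which involve the Ricci tensor.

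In Section \ref{weyl}, we prove two bounds for the cubic Weyl term. One holds for all Weyl tensors. The other is much stronger, but applies only to diagonal ones.

In Section \ref{cones}, we construct a family of invariant cones. The point is that the Ricci tensor interacts only with the part of $W$ which is diagonal in a Ricci eigenbasis. We can therefore trade the two bounds against each other.

Finally, in Section \ref{proofs}, we deduce the three theorems.

\section{The Hamilton ODE and the trace-free Ricci tensor}

\label{ode}

Throughout, $n \geq 5$ and $m := n-2$. We identify $\Lambda^2 \mathbb{R}^n$ with the skew-symmetric matrices, with inner product $\langle \xi,\zeta \rangle = -\frac{1}{2} \tr(\xi\zeta)$. Algebraic curvature tensors are viewed as self-adjoint operators on $\Lambda^2 \mathbb{R}^n$, and $\langle R,S \rangle = \tr(RS)$. Thus $|R|^2 = \frac{1}{4} \sum R_{ijkl}^2$. For a symmetric matrix $H$, we put $|H|^2 = \tr(H^2)$ and $(R*H)_{ik} = \sum_{j,l} R_{ijkl} H_{jl}$. The Kulkarni-Nomizu product is normalized so that $I = \frac{1}{2} \id \owedge \id$ is the identity operator.

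As in \cite{Wilking}, we define a self-adjoint operator $R \# S$ by
\[\langle (R \# S) \xi,\xi \rangle = -\frac{1}{2} \tr(\ad_\xi R \, \ad_\xi S).\]
Let $Q(R,S) = \frac{1}{2}(RS+SR) + R \# S$ and $Q(R)=Q(R,R)$. Under the Ricci flow, the curvature satisfies $D_t R = \Delta R + 2Q(R)$. The Hamilton ODE is $\frac{d}{dt} R = Q(R)$.

We will use the following standard facts (see \cite{Huisken},\cite{BW}). The tensor $Q(R,S)$ is again an algebraic curvature tensor, and $\langle Q(R,S),T \rangle$ is symmetric in all three arguments. We have $\scal(Q(R)) = |\Ric(R)|^2$. If $W$ is a Weyl tensor, then so is $Q(W)$.

Let us write
\[R = \lambda I + R_0, \qquad R_0 = H \owedge \id + W,\]
where $\tr(H)=0$ and $W$ is a Weyl tensor. Then $\Ric(R) = (n-1)\lambda \id + mH$ and $|R_0|^2 = m|H|^2+|W|^2$. Under the Hamilton ODE,
\begin{equation}
\label{lambda}
\frac{d}{dt} \lambda = (n-1)\lambda^2 + \frac{m^2}{n(n-1)} \, |H|^2.
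\end{equation}

\begin{lemma}
\label{evolution}
Under the Hamilton ODE, we have
\begin{align*}
\frac{m}{2} \, \frac{d}{dt} |H|^2 &= m^2 \lambda \, |H|^2 - 2m \tr(H^3) + m \, \langle W,H \owedge H \rangle, \\
\frac{1}{2} \, \frac{d}{dt} |W|^2 &= \frac{m}{2} \, \langle W,H \owedge H \rangle + \langle Q(W),W \rangle.
\end{align*}
\end{lemma}

\textbf{Proof.}
By \cite[Lemma 2.1]{Brendle3}, where $Q$ is twice as large as here,
\begin{align*}
Q(R) &= ((n-1)\lambda^2+|H|^2) \, I + (m\lambda H - H^2 + W*H) \owedge \id \\
&+ \frac{m}{2} \, H \owedge H + Q(W).
\end{align*}
The inner product with $W$ gives the second formula. For the first, we take the inner product with $H \owedge \id$. We then use $\langle S,H \owedge \id \rangle = \langle \Ric(S),H \rangle$, $\Ric(H \owedge H) = -2H^2$, and $\langle W*H,H \rangle = \langle W,H \owedge H \rangle$. \\

For $1 \leq j \leq n-1$, let
\[\tau_j := \frac{n-2j}{m} \sqrt{\frac{n-1}{j(n-j)}}.\]
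Then $1 = \tau_1 > \tau_2 > \hdots > \tau_{n-1} = -1$.

\begin{lemma}
\label{ricci}
Suppose that $\tr(H)=0$ and $|H|=1$. Let $\tau := -\frac{\sqrt{n(n-1)}}{m} \tr(H^3)$, and let $W_H$ be the Weyl part of $H \owedge H$. Then
\[|W_H|^2 \leq \frac{2m}{n-1} \, \min \{1,(1+\tau_2)(1-\tau)\}.\]
Moreover, $\tau \leq 1$, with equality only if $H$ is a positive multiple of $\id - n \, v \otimes v$ for a unit vector $v$.
\end{lemma}

\textbf{Proof.}
We have $|H \owedge H|^2 = 2(1-\tr(H^4))$ and $\Ric(H \owedge H)=-2H^2$. Therefore,
\[|W_H|^2 = 2(1-\tr(H^4)) - \frac{4}{m} \Big ( \tr(H^4)-\frac{1}{n} \Big ) - \frac{2}{n(n-1)} = \frac{2m}{n-1} \, u,\]
where
\[u := 1 - \frac{n(n-1)}{m^2} \Big ( \tr(H^4)-\frac{1}{n} \Big ) \leq 1.\]
To bound $u+(1+\tau_2)\tau$, we reduce to the case of two eigenvalues, as in the half-degree principle of \cite{Timofte}. Among all $H$ which maximize this function, choose one for which $\tau$ is largest. Suppose that $H$ has three distinct eigenvalues. We vary these three numbers, keeping their sum and the sum of their squares fixed. Their product then ranges over an open interval. By Newton's identities, $u$ and $\tau$ are affine functions of this product, and $\tau$ is not constant. This contradicts the choice of $H$.

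Hence $H$ has exactly two distinct eigenvalues. If the negative one has multiplicity $j$, then $\tau=\tau_j$. Moreover, $H^2 = \tr(H^3) H + \frac{1}{n} \id$, which gives $u = 1-\tau_j^2$. For every $j$, this is at most $(1+\tau_2)(1-\tau_j)$. This proves the inequality.

By the same argument, every maximizer of $\tau$ has exactly two distinct eigenvalues. This forces $j=1$, and the last statement follows. \\

\section{Cubic estimates for Weyl tensors}

\label{weyl}

Fix an orthonormal basis $\{e_1,\hdots,e_n\}$. We call a curvature tensor diagonal if each $e_i \wedge e_j$ is an eigenvector. Denote the eigenvalues by $K_{ij}=K_{ji}$, and put $K_{ii}=0$. If $W$ is diagonal, then $Q(W)$ is diagonal, with eigenvalues $K_{ij}^2 + \sum_l K_{il} K_{lj}$.

\begin{proposition}
\label{diagonal}
Every diagonal Weyl tensor satisfies
\[\langle Q(W),W \rangle \leq \frac{\sqrt{2(n-1)m}}{n} \, |W|^3.\]
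\end{proposition}

\textbf{Proof.}
Let $W$ maximize $\langle Q(W),W \rangle$ among diagonal Weyl tensors of norm $1$, and let $\theta$ be the maximum. Then $Q(W)=\theta W$. The matrix $(K_{ij})$ is non-zero and trace-free, and its rows sum to zero. So its largest eigenvalue $\mu$ is positive, and a corresponding unit eigenvector $h$ satisfies $\sum_i h_i=0$. We compute
\[\theta \mu = \sum_{i \neq j} \Big ( K_{ij}^2 + \sum_l K_{il} K_{lj} \Big ) h_i h_j = \mu^2 - \sum_{i<j} K_{ij}^2 (h_i-h_j)^2.\]
Moreover, $\sum_{i<j} K_{ij} (h_i-h_j)^2 = -\mu$ and $\sum_{i<j} (h_i-h_j)^2 = n$. By the Cauchy-Schwarz inequality, $\sum_{i<j} K_{ij}^2 (h_i-h_j)^2 \geq \frac{\mu^2}{n}$. Thus $\theta \leq \frac{n-1}{n} \, \mu$.

Finally, let $H = \operatorname{diag}(h_1,\hdots,h_n)$. Lemma \ref{ricci} gives $\mu = \langle W,H \owedge H \rangle \leq \sqrt{\frac{2m}{n-1}}$. This proves the assertion. \\

For a general Weyl tensor, we test the equation $Q(W)=\theta W$ against the Weyl tensor of $\mathbb{CP}^2$, placed in an optimal four-frame. The linearization of $Q$ at that tensor was studied by Poljsak \cite{Poljsak}. Taking the first and second variation of an optimal four-frame is an idea from the theory of isotropic curvature \cite{BS},\cite{Nguyen},\cite{Brendle2}.

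\begin{proposition}
\label{general}
Every Weyl tensor satisfies $\langle Q(W),W \rangle \leq \theta_n |W|^3$, where $\theta_5^2 = \frac{3}{2}$ and $\theta_n^2 = \frac{3m^2}{4(3m-4)}$ for $n \geq 6$.
\end{proposition}

\textbf{Proof.}
Let $V = \operatorname{span}\{e_1,e_2,e_3,e_4\}$, and write $\Lambda^2 V = \Lambda^+ \oplus \Lambda^-$. Choose an orthonormal basis $\{\omega_1,\omega_2,\omega_3\}$ of $\Lambda^+$, and put
\begin{equation}
\label{T}
T := 2 \, \omega_1 \otimes \omega_1 - \omega_2 \otimes \omega_2 - \omega_3 \otimes \omega_3.
\end{equation}
This is a Weyl tensor, and $|T|^2=6$. A two-form $\xi$ acts on curvature tensors by $\xi \cdot R = [\ad_\xi,R]$. Expanding the commutators gives
\begin{equation}
\label{action}
-\langle \xi \cdot R,\xi \cdot S \rangle = 4 \, \langle (R \# S)\xi,\xi \rangle + 2 \tr(\ad_\xi^2 \, RS).
\end{equation}
The argument has four steps. \\

\textit{Step 1:} We diagonalize $Q(T,\cdot)$. Under the group $SU(2)$ generated by $\Lambda^+$, the space $\Lambda^+$ has spin $1$, the space $V \wedge V^\perp$ has spin $\frac{1}{2}$, and $\Lambda^- \oplus \Lambda^2 V^\perp$ has spin $0$. Hence every curvature tensor is an orthogonal sum of components $R_{j,k}$, where $R_{j,k}$ has spin $j \leq 2$ and weight $\pm k$ with respect to $\omega_1$. The components of a Weyl tensor are Weyl tensors.

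Since $\omega_a^2 = -\frac{1}{2} \id$ on $V$, the operators $-\omega_1^2$ and $-\sum_a \omega_a^2$ act on vectors of type $(j,k)$ by $2k^2$ and $2j(j+1)$, respectively. In particular, $2\ad_{\omega_1}^2 - \ad_{\omega_2}^2 - \ad_{\omega_3}^2 = 2T$. Using (\ref{action}), we obtain
\begin{align*}
\langle Q(R),T \rangle &= \frac{1}{4} \, \big ( |\omega_2 \cdot R|^2 + |\omega_3 \cdot R|^2 - 2 \, |\omega_1 \cdot R|^2 \big ) \\
&= \sum_{j,k} \frac{j(j+1)-3k^2}{2} \, |R_{j,k}|^2.
\end{align*}
So $Q(T,\cdot)$ acts on tensors of type $(j,k)$ by $\frac{1}{2} (j(j+1)-3k^2)$. The positive eigenvalues are $3$ for type $(2,0)$, $\frac{3}{2}$ for types $(2,1)$ and $(\frac{3}{2},\frac{1}{2})$, and $1$ for type $(1,0)$.

Spin $2$ occurs only in the trace-free part of $S^2 \Lambda^+$, and spin $\frac{3}{2}$ occurs only in $\Lambda^+ \otimes (V \wedge V^\perp)$. Consequently, the $3$-eigenspace is spanned by $T$, and the $\frac{3}{2}$-eigenspace has dimension at most $2+4(n-4)$.

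Differentiating $Q(T)=3T$ along the orbit of $T$ shows that each $\xi \cdot T$ lies in the $\frac{3}{2}$-eigenspace. If $\xi \cdot T=0$, then $[\xi,\omega_1]=0$, because $\omega_1$ spans an eigenspace of $T$. So $\xi \mapsto \xi \cdot T$ is injective on $\operatorname{span}\{\omega_2,\omega_3\} \oplus (V \wedge V^\perp)$. By counting dimensions, the $\frac{3}{2}$-eigenspace equals the tangent space to the orbit of $T$. \\

\textit{Step 2:} Let $W$ maximize $\langle Q(W),W \rangle$ among Weyl tensors of norm $1$, and let $\theta>0$ be the maximum. Then $Q(W)=\theta W$. We rotate $W$ so that $F := \langle W,T \rangle$ is as large as possible. The Weyl tensors form a non-trivial irreducible representation of $O(n)$, so the orbit of $T$ spans this space and has mean zero. Hence $0 < F \leq \sqrt{6}$.

Since the first variation of $F$ vanishes, $W$ is orthogonal to the $\frac{3}{2}$-eigenspace. Moreover, $W_{2,0} = \frac{F}{6} \, T$. Putting $E := W_{1,0}$, we conclude that
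\begin{equation}
\label{first.variation}
\theta F = \langle Q(W),T \rangle \leq \frac{F^2}{2} + |E|^2, \qquad |E|^2 \leq 1-\frac{F^2}{6}.
\end{equation}

\textit{Step 3:} We claim that $|E|^2 \leq \frac{n-4}{4} \, F^2$. For $\xi \in V \wedge V^\perp$, let $q_R(\xi) := -\langle \xi \cdot R,\xi \cdot T \rangle$. The second variation of $F$ gives $q_W \leq 0$. We average over the circle generated by $\omega_1$, which fixes $T$. This yields
\[\frac{F}{6} \, q_T + q_E + q_{W_{0,0}} \leq 0.\]
The last term vanishes, since there is no invariant trilinear form on representations of spins $\frac{1}{2}$, $\frac{1}{2}$, and $2$. Since $T\xi=0$ and $|[\xi,\omega_a]|^2 = \frac{1}{2} |\xi|^2$, formula (\ref{action}) gives $q_T(\xi) = -6|\xi|^2$. Thus $q_E(\xi) \leq F |\xi|^2$.

The rotation $\exp(\frac{\pi}{\sqrt{2}} \, \omega_2)$ fixes $T$ and sends $E$ to $-E$. Therefore $|q_E(\xi)| \leq F |\xi|^2$. The Hilbert-Schmidt norm of $q_E$ thus satisfies
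\begin{equation}
\label{second.variation}
|q_E|^2 \leq 4(n-4) F^2.
\end{equation}

We now compute $q_E$. In the rest of this step, $i,j \leq 4$, $a,b \geq 5$, and $\omega := \omega_1$. Since $E$ has type $(1,0)$, it is the sum of an operator on $V \wedge V^\perp$ and a term $\omega \otimes (\eta+\zeta) + (\eta+\zeta) \otimes \omega$, where $\eta \in \Lambda^-$ and $\zeta \in \Lambda^2 V^\perp$. The Bianchi identity and the condition $\Ric(E)=0$ imply
\[E_{iajb} = \Sigma_{ijab} + \frac{1}{2} \, \omega_{ij} \zeta_{ab}, \qquad \sum_a \Sigma_{ijaa} = 2(\omega\eta)_{ij},\]
where $\Sigma$ is symmetric in $i,j$ and in $a,b$. The matrix $\omega\eta$ is symmetric, and $\sum (\omega\eta)_{ij}^2 = |\eta|^2$. With $|\Sigma|^2 = \sum \Sigma_{ijab}^2$, we have
\[|E|^2 = |\Sigma|^2 + 2|\eta|^2 + 3|\zeta|^2.\]
Since $T\xi=0$ and $Q(T,E)=E$, we have $\langle (E \# T)\xi,\xi \rangle = \langle E\xi,\xi \rangle$. Hence (\ref{action}) gives
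\begin{align*}
q_E(\xi) &= 4 \, \langle E\xi,\xi \rangle - 4 \, \langle [\xi,\omega],[\xi,\eta+\zeta] \rangle \\
&= \sum \big ( 4\Sigma_{ijab} + 4(\omega\eta)_{ij} \delta_{ab} + 6 \, \omega_{ij} \zeta_{ab} \big ) \, \xi_{ia} \xi_{jb}.
\end{align*}
It follows that
\[|q_E|^2 = 16|\Sigma|^2 + 16n|\eta|^2 + 144|\zeta|^2 \geq 16|E|^2.\]
Together with (\ref{second.variation}), this proves the claim. \\

\textit{Step 4:} By (\ref{first.variation}) and Step 3, we have $\frac{4\theta}{m} \leq F \leq \sqrt{6}$ and $\theta \leq \frac{1}{F} + \frac{F}{3}$. The last expression is convex in $F$, so
\[\theta \leq \max \Big \{ \sqrt{\tfrac{3}{2}},\ \frac{m}{4\theta}+\frac{4\theta}{3m} \Big \}.\]
Thus $\theta^2 \leq \max \{\frac{3}{2},\frac{3m^2}{4(3m-4)}\} = \theta_n^2$. This completes the proof. \\

\section{A family of invariant cones}

\label{cones}

\begin{definition}
Let $\rho := \sqrt{\frac{n(n-1)}{m}}$. For $s \in (0,1]$, we put
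\[\mathcal{C}_s := \{R = \lambda I + R_0: |R_0| \leq s\rho\lambda\}.\]
\end{definition}

These cones are closed, convex, and $O(n)$-invariant. The hypothesis of Theorem \ref{convergence} says that the curvature tensor lies in the interior of $\mathcal{C}_1$.

We first fix some constants. Let $b_0 := (n-1) \sqrt{2/n}$, and let
\[(\Gamma,b) := \begin{cases} (\frac{18}{5},\sqrt{10}) & \text{if $n=5$,} \\ (n-\frac{9}{8},\frac{n+1}{2}) & \text{if $n \geq 6$.} \end{cases}\]
Note that $b_0$ is $\rho$ times the constant in Proposition \ref{diagonal}.

\begin{lemma}
\label{constants}
The following inequalities hold:
\begin{itemize}
\item[(i)] $\frac{9n}{16} (1+\tau_2) \leq \Gamma$.
\item[(ii)] $\rho \, \theta_n \leq b$ and $b_0 \leq \frac{5}{6} \, b$.
\item[(iii)] $(\Gamma-\frac{3}{2})^2 + b_0^2 < (n-\frac{3}{2})^2$.
\item[(iv)] $(\frac{4}{5} \Gamma-\frac{3}{2})^2 + b^2 < (n-\frac{3}{2})^2$.
\end{itemize}
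\end{lemma}

\textbf{Proof.}
\textit{Case 1:} Let $n=5$. Then $\tau_2^2 = \frac{2}{27} < (\frac{7}{25})^2$, which gives (i). Moreover, $\rho \, \theta_5 = b$ and $b_0 = \frac{4}{5} \, b$. The left sides of (iii) and (iv) equal $10.81$ and $11.9044$, while the right side equals $12.25$.

\textit{Case 2:} Let $n \geq 6$. Statement (i) is equivalent to $\tau_2 \leq \frac{7}{9}-\frac{2}{n}$. We have
\[\tau_2 = \frac{1}{\sqrt{2}} \Big ( 1-\frac{2}{m} \Big ) \sqrt{1+\frac{1}{m}} \leq \frac{5}{7} \Big ( 1-\frac{2}{m} \Big ) \Big ( 1+\frac{1}{2m} \Big )\]
and
\[\frac{7}{9}-\frac{2}{n} - \frac{5}{7} \Big ( 1-\frac{2}{m} \Big ) \Big ( 1+\frac{1}{2m} \Big ) = \frac{m(8m^2-101m+360)+180}{126 \, m^2 n}.\]
The quadratic $8m^2-101m+360$ has negative discriminant, so (i) follows. Next,
\[b^2-\rho^2\theta_n^2 = \frac{5n^2-23n-10}{4(3n-10)} > 0\]
and
\[b_0^2 = 2n-4+\frac{2}{n} \leq 2n-\frac{11}{3} \leq \frac{25}{144} \, (n+1)^2.\]
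This proves (ii). Finally, the right side exceeds the left side by $\frac{n}{4}-\frac{41}{64}-\frac{2}{n}$ in (iii), and by $\frac{1}{100} (11n^2+34n-376)$ in (iv). Both numbers are positive. \\

We can now prove the key algebraic inequality.

\begin{proposition}
\label{key}
Let $H$ be trace-free, and let $W$ be a Weyl tensor. If $m|H|^2+|W|^2=\rho^2$, then
\[-2m \tr(H^3) + \frac{3m}{2} \, \langle W,H \owedge H \rangle + \langle Q(W),W \rangle \leq 2m|H|^2 + (n-1)|W|^2.\]
Equality holds only if $W=0$ and $H = \frac{1}{m} (\id - n \, v \otimes v)$ for a unit vector $v$.
\end{proposition}

\textbf{Proof.}
Define $x,y \geq 0$ by $m|H|^2 = \rho^2 x^2$ and $|W| = \rho y$, so that $x^2+y^2=1$. Let $\rho^2 \Theta$ denote the left side. We must show that $\Theta \leq 2x^2+(n-1)y^2$.

Let $\tau$ be the number associated with $H/|H|$ in Lemma \ref{ricci}. If $H=0$, we put $\tau=1$. Then $-2m \tr(H^3) = 2\rho^2 \tau x^3$. If $y=0$, the assertion follows from Lemma \ref{ricci}. From now on we assume $y>0$, and we prove the strict inequality. \\

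\textit{Step 1:} We work in an eigenbasis of $H$. Write
\[\frac{W}{|W|} = \sqrt{1-\sigma} \, W_1 + \sqrt{\sigma} \, W_2,\]
where $\sigma \in [0,1]$, $W_1$ is a diagonal Weyl tensor of norm $1$, and $W_2$ is a Weyl tensor of norm $1$ orthogonal to all diagonal Weyl tensors. The Weyl part of $H \owedge H$ is diagonal. Hence Lemma \ref{ricci}, Young's inequality, and Lemma \ref{constants}(i) give
\begin{align*}
\frac{3m}{2\rho^2} \, \langle W,H \owedge H \rangle &\leq 3 \sqrt{\frac{n}{2} \, (1+\tau_2)(1-\tau)(1-\sigma)} \; x^2 y \\
&\leq 2(1-\tau) x^3 + \Gamma (1-\sigma) \, xy^2.
\end{align*}
Consequently,
\begin{equation}
\label{Theta}
\Theta \leq 2x^3 + y^2 \, \big ( \Gamma(1-\sigma) x + By \big ), \qquad B := \rho \, \frac{\langle Q(W),W \rangle}{|W|^3}.
\end{equation}

\textit{Step 2:} By Proposition \ref{general} and Lemma \ref{constants}(ii), we have $B \leq b$. We claim that
\begin{equation}
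\label{interpolation}
B \leq (1-5\sigma) \, b_0 + 5\sigma b \qquad \text{if $\sigma \leq \tfrac{1}{5}$.}
\end{equation}
Since $Q(W_1)$ is a diagonal Weyl tensor, $\langle Q(W_1),W_2 \rangle=0$. Therefore
\[\rho \, \langle Q(c_1 W_1+c_2 W_2),c_1 W_1+c_2 W_2 \rangle = p_0 c_1^3 + p_2 c_1 c_2^2 + p_3 c_2^3\]
for suitable coefficients $p_0,p_2,p_3$. Proposition \ref{diagonal} gives $p_0 \leq b_0$. Proposition \ref{general}, applied to $W_1 \pm W_2$, gives $p_0+p_2+|p_3| \leq 2\sqrt{2} \, b$. For $\sigma \leq \frac{1}{5}$, we deduce
\begin{align*}
B &\leq \sqrt{1-\sigma} \, \big ( (1-\sigma) p_0 + \sigma (p_2+|p_3|) \big ) \\
&\leq \sqrt{1-\sigma} \, \big ( (1-2\sigma) b_0 + 2\sqrt{2} \, \sigma b \big ) \\
&\leq \Big ( 1-\frac{5\sigma}{2} \Big ) b_0 + 2\sqrt{2} \, \sigma b.
\end{align*}
The last line uses $\sqrt{1-\sigma} \leq 1-\frac{\sigma}{2}$ and the fact that the preceding bracket is at least $b_0$. Since $\frac{5}{2} \, b_0 + 2\sqrt{2} \, b \leq (\frac{25}{12}+2\sqrt{2}) \, b < 5b$, this implies (\ref{interpolation}). \\

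\textit{Step 3:} By Step 2, the vector $(\Gamma(1-\sigma)-\frac{3}{2},B)$ is bounded above, componentwise, by a convex combination of $(\Gamma-\frac{3}{2},b_0)$ and $(\frac{4}{5}\Gamma-\frac{3}{2},b)$. By Lemma \ref{constants}(iii) and (iv), these two vectors have length less than $n-\frac{3}{2}$. Since $(x,y)$ is a unit vector with nonnegative entries,
\[\Gamma(1-\sigma) x + By < n-\frac{3}{2}+\frac{3}{2} \, x.\]
Substituting this into (\ref{Theta}), we obtain
\[\Theta < 2x^3 + y^2 \Big ( n-\frac{3}{2}+\frac{3}{2} \, x \Big ) = 2x^2+(n-1)y^2 - \frac{1}{2} \, (1-x)^3.\]
This completes the proof. \\

\begin{theorem}
\label{invariance}
For $s \in (0,1)$ and $R \in \partial \mathcal{C}_s \setminus \{0\}$, the vector $Q(R)$ lies in the interior of the tangent cone to $\mathcal{C}_s$ at $R$. The same holds for $s=1$, unless $R$ is the curvature tensor of a round cylinder. In that case $Q(R)$ is tangent to $\partial \mathcal{C}_1$.
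\end{theorem}

\textbf{Proof.}
By scaling, we may assume that $\lambda=1$. Write $m|H|^2 = s^2\rho^2 x^2$ and $|W|^2 = s^2\rho^2 y^2$, where $x^2+y^2=1$. By (\ref{lambda}), $\frac{d}{dt} \lambda = n-1+s^2x^2$. We combine Lemma \ref{evolution} with Proposition \ref{key}, applied to $s^{-1} H$ and $s^{-1} W$. This gives
\begin{align*}
&\frac{1}{2s^2\rho^2} \, \frac{d}{dt} \big ( s^2\rho^2\lambda^2 - |R_0|^2 \big ) \\
&\geq n-1+s^2x^2 - mx^2 - s \, \big ( 2x^2+(n-1)y^2 \big ) \\
&= (1-s)^2 x^2 + (n-1)(1-s) y^2.
\end{align*}
For $s<1$, the right side is positive. For $s=1$, the inequality is strict unless $R = I + \frac{1}{m} (\id - n \, v \otimes v) \owedge \id$. This is the curvature tensor of a round cylinder with axis $v$, and $Q(R)$ is then a multiple of $R$. \\

\section{Convergence and the borderline case}

\label{proofs}

We use the following convergence criterion.

\begin{theorem}[C.~B\"ohm, B.~Wilking \cite{BW}, Theorem 5.1]
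\label{criterion}
Let $C(r)$, $r \in [0,1)$, be a continuous family of closed, convex, $O(n)$-invariant cones of algebraic curvature tensors, each with non-empty interior. Assume that:
\begin{itemize}
\item Each $R \in C(r) \setminus \{0\}$ has positive scalar curvature.
\item For $r \in (0,1)$ and $R \in C(r) \setminus \{0\}$, the vector $Q(R)$ lies in the interior of the tangent cone to $C(r)$ at $R$.
\item As $r \to 1$, the cones $C(r)$ converge to the ray spanned by $I$ in the pointed Hausdorff topology.
\end{itemize}
If the curvature tensor of a compact manifold lies in the interior of $C(0)$ at each point, then the normalized Ricci flow converges to a metric of constant positive curvature.
\end{theorem}

\textbf{Proof of Theorem \ref{convergence}.}
By Theorem \ref{invariance}, the family $C(r) = \mathcal{C}_{1-r}$ satisfies the assumptions of Theorem \ref{criterion}. \\

\textbf{Proof of Theorem \ref{rigidity}.}
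Let $g(t)$ be the Ricci flow starting from $g_0$. Its scalar curvature stays positive. By Theorem \ref{invariance} and Hamilton's maximum principle \cite{Hamilton2}, its curvature tensor stays in $\mathcal{C}_1$. Let $\gamma := (2(n-1)m)^{-\frac{1}{2}}$. Then
\begin{equation}
\label{boundary}
\gamma^2 \scal^2 - |R|^2 = \rho^2\lambda^2 - |R_0|^2.
\end{equation}
Hence $f := \gamma \scal - |R|$ is smooth and nonnegative. It satisfies
\begin{equation}
\label{pde}
\frac{\partial f}{\partial t} = \Delta f + |R| \, \Big | D \frac{R}{|R|} \Big |^2 + 2G(R),
\end{equation}
where $G(R) := \gamma |\Ric|^2 - |R|^{-1} \langle Q(R),R \rangle$. If we put $G(0)=0$, then $G$ is locally Lipschitz. By Theorem \ref{invariance}, $G \geq 0$ on $\partial \mathcal{C}_1$, and its only zeros there are $0$ and the curvature tensors of round cylinders.

For $R \in \mathcal{C}_1$, the tensor $R-(\lambda-\rho^{-1}|R_0|) I$ lies in $\partial \mathcal{C}_1$. By (\ref{boundary}), its distance from $R$ is at most $C(n) f$. So on each compact time interval we have $G(R) \geq -Lf$ for some constant $L$.

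Fix a small time $t_0>0$. If $f>0$ everywhere at time $t_0$, then Theorem \ref{convergence} applies to $g(t_0)$. Otherwise, the strong maximum principle shows that $f$ vanishes on $M \times [0,t_0]$. It then follows from (\ref{pde}) that $G(R)=0$ and that $R/|R|$ is parallel.

In the latter case, $g_0$ has the curvature tensor of a round cylinder at each point, and the kernel of its Ricci tensor is a parallel line field. By de Rham's theorem, the universal cover splits as $N \times \mathbb{R}$. By Schur's lemma, $N$ has constant positive curvature. Thus $N$ is a round sphere. \\

\textbf{Proof of Theorem \ref{weighted}.}
We repeat the argument with the cones defined by $\lambda \geq 0$ and $m|H|^2+\beta|W|^2 \leq s^2\rho^2\lambda^2$. By Lemma \ref{evolution}, the cubic expression in Proposition \ref{key} is replaced by
\[-2m \tr(H^3) + \frac{(2+\beta)m}{2} \, \langle W,H \owedge H \rangle + \beta \, \langle Q(W),W \rangle.\]
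We now define $y$ by $\beta|W|^2 = \rho^2 y^2$. Then (\ref{Theta}) holds with $\Gamma$ multiplied by $\frac{(2+\beta)^2}{9\beta}$ and $B$ multiplied by $\beta^{-\frac{1}{2}}$. In Step 2 of that proof, $b_0$ and $b$ are multiplied by $\beta^{-\frac{1}{2}}$ as well.

Inequalities (iii) and (iv) of Lemma \ref{constants} are strict, so they hold for the new constants if $\beta<1$ is sufficiently close to $1$. Hence $\Theta \leq 2x^2+(n-1)y^2$ as before. The computation in Theorem \ref{invariance} is unchanged for $s<1$, and Theorem \ref{criterion} gives the assertion.

\end{document}
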